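# Every pseudocompact abelian group admits a selectively sequentially pseudocompact topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that an abelian group with a pseudocompact group topology has a selectively sequentially pseudocompact group topology of the same weight. This answers questions of García-Ferreira and Tomita and of Dorantes-Aldama and Shakhmatov. The same holds for the free groups of every variety. It holds for all groups of a variety if and only if every finite group in the variety is abelian. We also remove the Singular Cardinal Hypothesis from a theorem of Galindo and Macario: every pseudocompact abelian group admits a pseudocompact group topology without infinite compact subsets.

## 1. Introduction

All group topologies are Hausdorff. We write $w(G)$ for the weight, $r_0(G)$ for the torsion-free rank, and $F_\tau(\mathcal V)$ for the free group of rank $\tau$ in a variety $\mathcal V$.

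A space is *selectively sequentially pseudocompact* (**ssp**) if, for every sequence $(U_n)$ of non-empty open sets, one can choose $x_n\in U_n$ so that $(x_n)$ has a convergent subsequence [8]. It is *selectively pseudocompact* if one can always choose $(x_n)$ to have a cluster point. The latter property is equivalent to the strong pseudocompactness of [12]; see [8, Theorem 2.1]. Clearly
$$\text{ssp}\ \Longrightarrow\ \text{selectively pseudocompact}\ \Longrightarrow\ \text{pseudocompact}.$$

García-Ferreira and Tomita [13, Question 2.7] asked whether every abelian group with a pseudocompact group topology has a selectively pseudocompact one. Dorantes-Aldama and Shakhmatov [9, Question 1.5] asked whether it even has an ssp one.

### Previously known results

To my knowledge, the best results on these questions are those of [9]. They produce an ssp group topology on a group admitting a pseudocompact one in the following cases.

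- Under the Singular Cardinal Hypothesis (SCH): torsion abelian groups, abelian groups with $r_0(G)=|G|$, torsion-free abelian groups, and free groups of abelian varieties.
- Under GCH: abelian groups with $|G|\le 2^{r_0(G)}$, and free groups of precompact varieties.

Questions 7.1 and 7.2 of [9] ask whether these results hold in ZFC.

Dikranjan, Dorantes-Aldama and Shakhmatov [4] recently described the abelian groups that admit a pseudocompact group topology. Combining their description with [9] does not settle the questions, because the construction in [9] uses $\sigma^\omega$ independent elements to produce a topology of weight $\sigma$. This leaves two gaps.

First, the divisible group $\mathbb Q^{(\mathfrak c)}\oplus(\mathbb Q/\mathbb Z)^{(2^{2^{\mathfrak c}})}$ has a pseudocompact group topology [6, Theorem 7.1], but it is not covered even under GCH.

Second, in a model of Gitik and Shelah [14] there is a pseudocompact Boolean group of size $\tau=\aleph_{\omega+1}$, although no $\sigma$ satisfies the condition $\sigma^\omega=\sigma\le\tau\le2^\sigma$ required in [9].

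In the opposite direction, an abelian topological group has *property $\sharp$* if every character of every countable subgroup extends to a continuous character of the whole group. Galindo and Macario [11] proved that a pseudocompact abelian group $G$ admits a pseudocompact group topology with property $\sharp$, provided that SCH holds or $|G|\le 2^{2^{\mathfrak c}}$. Shakhmatov and Yañez [17] showed that such a topology on an infinite Boolean group is not selectively pseudocompact.

### New results

All results below are theorems of ZFC.

**Theorem A.** *Let $G$ be an abelian group with a pseudocompact group topology of weight $\sigma$.*

1. *$G$ admits an ssp group topology of weight $\sigma$.*
2. *If the given topology is connected and $\sigma>\omega$, the topology in (1) can be chosen connected and locally connected.*
3. *If $|G|\le2^{r_0(G)}$, in particular if $G$ is torsion-free, then $G$ admits a connected, locally connected ssp group topology.*

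A subset of a power $C^I$ is *$\omega$-dense* if it projects onto $C^J$ for every countable $J\subseteq I$. For an infinite cardinal $\lambda$, let $m(\lambda)$ be the least size of an $\omega$-dense subset of $\{0,1\}^\lambda$.

**Theorem B.** *Let $\mathcal V$ be a non-trivial variety of groups, and let $\tau\ge\omega$ and $\sigma>\omega$ be cardinals. The following are equivalent.*

1. *$F_\tau(\mathcal V)$ admits a pseudocompact group topology of weight $\sigma$.*
2. *$F_\tau(\mathcal V)$ admits a zero-dimensional ssp group topology of weight $\sigma$.*
3. *$F_\omega(\mathcal V)$ is residually finite and $m(\sigma)\le\tau\le2^\sigma$.*

*For the variety of all groups and the variety of all abelian groups, "zero-dimensional" can be replaced by "connected and locally connected". If (1) holds with $\sigma=\omega$, then all three conditions hold with $\sigma=\omega_1$.*

The new part of Theorem B is the existence of the ssp topologies. Pseudocompact topologies on these groups were treated in [6].

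**Theorem C.** *Every infinite abelian group that admits a pseudocompact group topology admits one that has property $\sharp$ and is not selectively pseudocompact.*

**Theorem D.** *For a variety $\mathcal V$ of groups, the following are equivalent.*

1. *Every group in $\mathcal V$ with a pseudocompact group topology admits an ssp group topology.*
2. *Every group in $\mathcal V$ with a pseudocompact group topology admits a selectively pseudocompact group topology.*
3. *Every finite group in $\mathcal V$ is abelian.*

*If (3) fails, then (2) has a counterexample of size $\mathfrak c$.*

Theorems A and B answer [13, Question 2.7] and [9, Questions 1.5, 7.1 and 7.2] positively. Theorem D shows that Theorem A already fails for nilpotent groups of class 2 and exponent 4.

A pseudocompact group with property $\sharp$ is Pontryagin reflexive and has no infinite compact subsets [11, Lemma 2.3 and Theorem 6.1]. It also has no infinite separable pseudocompact subsets [17, §2]. So Theorem C gives positive ZFC answers to [7, Question 25] and [17, Questions 6.1–6.3].

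The main idea is to regard a convergent sequence in $H^I$, with $H$ compact metrizable, as a single point of $C^I$, where $C$ is the set of convergent sequences in $H$. Since $|C|\le\mathfrak c$, only $m(|I|)$ sequences are needed to realize all convergent sequences in all countable subproducts. This is exactly the number of points that pseudocompactness itself requires.

## 2. Preliminaries

We use the following known facts.

**(P1)** A topological group is pseudocompact if and only if it is a $G_\delta$-dense subgroup of a compact group, namely its completion [3]. In particular, $\omega$-dense subgroups of powers of compact groups are pseudocompact. A pseudocompact group is connected, or locally connected, if and only if its completion is; see [6, §2]. A dense subgroup of a compact group has the same weight as that group.

**(P2)** The function $m$ is monotone. For infinite $\lambda$,
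$$\mathfrak c\le m(\lambda)\le m(2^\lambda)\le\lambda^\omega\qquad\text{and}\qquad \operatorname{cf}m(\lambda)>\omega;$$
see [1, 2]. In particular, $m(\omega)=m(\omega_1)=m(\mathfrak c)=\mathfrak c$.

**(P3)** The least size of a $G_\delta$-dense subset of a compact group of infinite weight $\lambda$ is $m(\lambda)$ [2]. Hence an infinite pseudocompact group $G$ satisfies $m(w(G))\le|G|\le2^{w(G)}$.

**(P4)** Let $G$ be a pseudocompact abelian group. If $G$ is torsion, then it is bounded [6, Corollary 3.9]. Otherwise $r_0(G)\ge m(\mu)$, where $\mu=\min_{n\ge1}w(nG)$ [5, Theorem 1.18].

**(P5)** Finitely generated subgroups of compact groups are residually finite. This follows from the Peter–Weyl theorem and Mal'cev's theorem [15] that finitely generated linear groups are residually finite.

Products of ssp spaces are ssp [8, Corollary 4.4]; we need only finite products. It is immediate from the definition that continuous images of selectively pseudocompact spaces are selectively pseudocompact.

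We include a proof of two elementary facts, for which no novelty is claimed.

**Lemma 2.1.** *Let $\lambda$ be an infinite cardinal.*

(a) *If $1\le|C|\le\mathfrak c$ and $|I|=\lambda$, then $C^I$ has an $\omega$-dense subset of size at most $m(\lambda)$.*

(b) *$m(\lambda^\omega)=m(\lambda)$.*

*Proof.* (a) An $\omega$-dense subset of $\{0,1\}^{\omega\times I}$ is also $\omega$-dense in $(\{0,1\}^\omega)^I$. Apply a surjection $\{0,1\}^\omega\to C$ in each coordinate.

(b) Let $T$ be the set of finite sequences in $\lambda$ and $B$ the set of $\omega$-sequences in $\lambda$. Then $|T|=\lambda$ and $|B|=\lambda^\omega$. Take an $\omega$-dense set $D\subseteq\{0,1\}^T$ of size $m(\lambda)$. For $d\in D$, define $d^*\in\{0,1\}^B$ by
$$d^*(b)=\limsup_n d(b{\restriction}n).$$

Let $b_0,b_1,\ldots\in B$ be distinct, and let $\varepsilon_k\in\{0,1\}$ for $k<\omega$. Choose $n_k$ so that $b_k{\restriction}n_k\ne b_j{\restriction}n_k$ for all $j<k$. The countable sets $T_k=\{b_k{\restriction}n:n\ge n_k\}$ are pairwise disjoint. So some $d\in D$ has constant value $\varepsilon_k$ on $T_k$ for every $k$, and then $d^*(b_k)=\varepsilon_k$ for every $k$.

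Thus $\{d^*:d\in D\}$ is $\omega$-dense, and $m(\lambda^\omega)\le m(\lambda)$. The reverse inequality is monotonicity. ∎

## 3. Lifting convergent sequences

Let $S=\omega+1$ with the order topology, and let $H$ be a compact metrizable space. For $J\subseteq I$, let $\pi_J:H^I\to H^J$ be the projection.

Call $Y\subseteq H^I$ **full** if, for every countable $J\subseteq I$ and every continuous $s:S\to H^J$, there is a continuous $\tilde s:S\to Y$ with $\pi_J\circ\tilde s=s$. Every superset of a full set is full.

**Lemma 3.1.** *A full set $Y\subseteq H^I$ is $\omega$-dense and ssp.*

*Proof.* Lifting constant maps shows that $Y$ is $\omega$-dense.

Let $(U_n)$ be a sequence of non-empty open subsets of $Y$. Choose non-empty basic open sets $W_n\subseteq H^I$ with $W_n\cap Y\subseteq U_n$. There is a countable $J$ such that $W_n=\pi_J^{-1}(\pi_J(W_n))$ for all $n$. Pick $u_n\in\pi_J(W_n)$. Since $H^J$ is compact metrizable, some subsequence $(u_{n_k})$ converges to a point $u$.

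Put $s(k)=u_{n_k}$ and $s(\omega)=u$, and lift $s$ to $\tilde s:S\to Y$. The points $x_{n_k}=\tilde s(k)$ lie in $U_{n_k}$ and converge to $\tilde s(\omega)\in Y$. Choose the remaining points $x_n\in U_n$ arbitrarily. ∎

A family $(y_t)_{t\in T}$ in a group belonging to $\mathcal V$ is *$\mathcal V$-independent* if $v(y_{t_1},\dots,y_{t_k})\ne e$ whenever $t_1,\dots,t_k$ are distinct and the group word $v$ is not a law of $\mathcal V$. Such a family freely generates a copy of $F_{|T|}(\mathcal V)$.

**Proposition 3.2.** *Let $\mathcal V$ be a non-trivial variety, and let $H\in\mathcal V$ be a compact metrizable group containing a $\mathcal V$-independent sequence $(h_l)_{l<\omega}$. Suppose that $\lambda>\omega$ and $m(\lambda)\le\tau\le2^\lambda$. Then there are sets $I_0\subseteq I$, both of size $\lambda$, and a full subgroup $L\le H^I$ such that $L\cong F_\tau(\mathcal V)$ and no non-identity element of $L$ has its support contained in $I_0$.*

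*Proof.* Give $\omega_1\times\tau$ the discrete topology, and put $T=\omega_1\times\tau\times S$. Since $\tau\ge\mathfrak c$, we have $|T|=\tau$. The set $\omega_1\times\tau$ injects into $\{0,1\}^\lambda$, and $S$ embeds in $\{0,1\}^\omega$. Hence there is a continuous injection
$$j:T\to\{0,1\}^\lambda.$$

Let $\Phi$ be the set of continuous maps from $\{0,1\}^\lambda$ to the discrete space $\omega$. Each such map has finite range, and the cube has exactly $\lambda$ clopen subsets, so $|\Phi|=\lambda$. Put
$$I=\omega_1\times\Phi,\qquad I_0=\{0\}\times\Phi.$$

Let $C$ be the set of continuous maps $S\to H$. Then $|C|\le\mathfrak c$. By Lemma 2.1(a), there is an $\omega$-dense family $\{d_\alpha:\alpha<\tau\}$ in $C^I$, with repetitions allowed. For $t=(\xi,\alpha,n)\in T$, define $y_t\in H^I$ by
$$
y_t(\eta,\varphi)=
\begin{cases}
d_\alpha(\eta,\varphi)(n),&\eta<\xi,\\
h_{\varphi(j(t))},&\eta\ge\xi.
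\end{cases}
$$
Let $L$ be the subgroup generated by the elements $y_t$.

*Fullness.* For fixed $\xi$ and $\alpha$, each coordinate of $y_{(\xi,\alpha,n)}$ depends continuously on $n\in S$. So $n\mapsto y_{(\xi,\alpha,n)}$ is a continuous map $S\to L$.

Let $J\subseteq I$ be countable, and let $s=(s_i)_{i\in J}:S\to H^J$ be continuous. Choose $\xi<\omega_1$ with $J\subseteq\xi\times\Phi$. Each $s_i$ belongs to $C$, so there is $\alpha<\tau$ with $d_\alpha(i)=s_i$ for all $i\in J$. Then $n\mapsto y_{(\xi,\alpha,n)}$ lifts $s$.

*Independence and supports.* Let $t_1,\dots,t_k\in T$ be distinct, and let $v$ be a word in $k$ variables that is not a law of $\mathcal V$. Choose $\eta<\omega_1$ greater than the first coordinates of all the $t_l$; in particular, $\eta>0$. The points $j(t_l)$ are distinct, so some $\varphi\in\Phi$ satisfies $\varphi(j(t_l))=l$ for $1\le l\le k$. Then
$$v(y_{t_1},\dots,y_{t_k})(\eta,\varphi)=v(h_1,\dots,h_k)\ne e.$$
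Thus $(y_t)_{t\in T}$ is $\mathcal V$-independent. Every non-identity element of $L$ has the form just considered, and $(\eta,\varphi)\notin I_0$. This proves the assertion about supports. ∎

**Proof of Theorem B.** The implication (2)⇒(1) is trivial.

(1)⇒(3). Since $|F_\tau(\mathcal V)|=\tau$, the inequalities follow from (P3). For finite $n$, the group $F_n(\mathcal V)$ embeds in the compact completion of $F_\tau(\mathcal V)$, so it is residually finite by (P5). Each element of $F_\omega(\mathcal V)$ lies in a retract $F_n(\mathcal V)$. Hence $F_\omega(\mathcal V)$ is residually finite.

This argument also applies when $\sigma=\omega$. It then yields (3) for $\omega_1$, because $m(\omega_1)=m(\omega)$.

(3)⇒(2). The countable residually finite group $F_\omega(\mathcal V)$ embeds in a product $H$ of countably many of its finite quotients. Apply Proposition 3.2 to this $H$, with $\lambda=\sigma$. The resulting group $L\cong F_\tau(\mathcal V)$ is zero-dimensional. It is ssp and has weight $\sigma$ by Lemma 3.1 and (P1).

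For the variety of all groups we can instead take $H=SO(3)$, which contains a free group of countably infinite rank. For the variety of all abelian groups we can take $H$ to be the circle. In both cases $H^I$ is connected and locally connected, and by (P1) so is $L$. ∎

## 4. Abelian groups

Write $\mathbb T=\mathbb R/\mathbb Z$. Let $q$ be either $0$ or a prime power. Let $\mathcal A_q$ be the variety of abelian groups satisfying $qx=0$, and put
$$\mathbb Z(q)=\mathbb Z/q\mathbb Z,\qquad \mathbb T_q=\{z\in\mathbb T:qz=0\}.$$
Thus $\mathbb Z(0)=\mathbb Z$, $\mathbb T_0=\mathbb T$, and $F_\tau(\mathcal A_q)=\mathbb Z(q)^{(\tau)}$.

Every power of $\mathbb T_q$ is injective in $\mathcal A_q$. Indeed, $\mathbb T$ is divisible, and every character of a group in $\mathcal A_q$ takes its values in $\mathbb T_q$.

For infinite $\lambda$, every group in $\mathcal A_q$ of size at most $2^\lambda$ embeds in $\mathbb T_q^\lambda$. This follows from the standard algebraic isomorphisms $\mathbb T^\lambda\cong(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(2^\lambda)}$ and, for $q>0$, $\mathbb T_q^\lambda\cong\mathbb Z(q)^{(2^\lambda)}$.

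**Definition.** Let $\lambda>\omega$. A **block of type $(q,\lambda)$** is a group $A\in\mathcal A_q$ that has size at most $2^\lambda$ and contains a copy of $\mathbb Z(q)^{(m(\lambda))}$.

**Lemma 4.1.** *A block $A$ of type $(q,\lambda)$ admits an ssp group topology of weight $\lambda$. If $q=0$, this topology can be chosen connected and locally connected.*

*Proof.* The group $H=\mathbb T_q^\omega$ contains an $\mathcal A_q$-independent sequence. Take $I_0$, $I$ and $L$ from Proposition 3.2, with $\tau=m(\lambda)$. There are a subgroup $F\le A$ and an isomorphism $f:F\to L$. We extend $f$ by an essential-subgroup argument, as in [9, Theorem 6.2].

Choose $E\le A$ maximal subject to $E\cap F=0$. By maximality, every non-zero subgroup of $A$ meets $F\oplus E$ non-trivially. Since $|E|\le2^\lambda$, there is an embedding $g$ of $E$ into the subgroup of $H^I$ consisting of the elements supported in $I_0$. Then $g(E)\cap L=0$, so $f\oplus g:F\oplus E\to H^I$ is injective.

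Extend $f\oplus g$ to a homomorphism $A\to H^I$. Its kernel meets $F\oplus E$ trivially, so it is zero. Its image contains $L$, so it is full. The conclusions follow from Lemma 3.1 and (P1). ∎

The next lemma is a form of the structure theorem of [4]; see also [11, §4] and, for torsion groups, [6, Theorem 6.2] and [9, §4]. We give a short proof from (P3) and (P4).

**Lemma 4.2.** *Every pseudocompact abelian group $G$ is, algebraically, the direct sum of a finite group and finitely many blocks.*

*Proof.* We first find an integer $n\ge1$ and a decomposition with finitely many summands
$$G=G_0\oplus\bigoplus_{p^k\mid n}\mathbb Z(p^k)^{(\alpha_{p,k})}\tag{$*$}$$
such that $G_0$ is finite or a block, and every non-zero $\alpha_{p,k}$ is infinite and greater than $|G_0|$. Here $p$ is prime and $k\ge1$. We set $\alpha_{p,k}=0$ when $p^k\nmid n$.

If $G$ is torsion, then $nG=0$ for some $n$ by (P4). So $G$ is a direct sum of cyclic groups of prime power orders dividing $n$ [10, Theorem 17.2]. Let $G_0$ be the sum of the finite homogeneous components.

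Suppose that $G$ is not torsion. Choose $n$ minimizing $\mu=w(nG)$, and put $\kappa=|nG|$. By (P3) and (P4),
$$m(\mu)\le r_0(G)=r_0(nG)\le\kappa\le2^\mu.$$
Embed $nG$ in a pure subgroup $G_0$ of $G$ of size $\kappa$ [10, Proposition 26.2]. The quotient $G/G_0$ is annihilated by $n$, so it is a direct sum of cyclic groups. Hence $G_0$ is a direct summand of $G$ [10, Theorem 28.2]. Enlarge $G_0$ by the finitely many homogeneous components of its complement that have size at most $\kappa$. This gives $(*)$ with $|G_0|=\kappa$, and $G_0$ is a block of type $(0,\max\{\mu,\omega_1\})$.

It remains to group the other summands of $(*)$ into blocks. Call $(p,k)$ *leading* if
$$\alpha_{p,k}=\max_{j\ge k}\alpha_{p,j}\ne0.$$
Assign each non-zero component, with index $(p,i)$ say, to the pair $(p,k)$, where $k\ge i$ is least with $\alpha_{p,k}=\max_{j\ge i}\alpha_{p,j}$. This pair is leading, and the component of a leading pair is assigned to that same pair.

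For leading $(p,k)$, let $A_{p,k}$ be the sum of the components assigned to it. This group is annihilated by $p^k$, has size $\alpha_{p,k}$, and contains $\mathbb Z(p^k)^{(\alpha_{p,k})}$.

Let $n'$ be the largest divisor of $n$ coprime to $p$. The subgroup
$$M=n'p^{k-1}G\cong n'p^{k-1}G_0\oplus\bigoplus_{j\ge k}\mathbb Z(p^{j-k+1})^{(\alpha_{p,j})}$$
is a continuous image of $G$, so it is pseudocompact. Its size is $\alpha_{p,k}$. For $\lambda=\max\{w(M),\omega_1\}$, (P2) and (P3) give $m(\lambda)\le\alpha_{p,k}\le2^\lambda$. Thus $A_{p,k}$ is a block of type $(p^k,\lambda)$. ∎

**Proof of Theorem A.** Let $K$ be the completion of $G$.

**(1)** If $\sigma\le\omega$, then $G$ is compact metrizable, hence already ssp. Assume that $\sigma>\omega$.

By Lemma 4.2, $G$ is the direct sum of a finite group and blocks $A_1,\dots,A_r$, where $A_j$ has type $(q_j,\lambda_j)$. Since $|A_j|\le|G|\le2^\sigma$ and $m$ is monotone, we may replace $\lambda_j$ by $\min\{\lambda_j,\sigma\}$. Topologize each block by Lemma 4.1 and give the finite summand the discrete topology. The product topology $\mathcal T$ is an ssp group topology on $G$ of weight at most $\sigma$. To obtain weight exactly $\sigma$, we consider two cases.

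*Case 1: $r_0(G)\ge m(\sigma)$.* Some $A_j$ has torsion-free rank at least $m(\sigma)$, so it is a block of type $(0,\sigma)$. Use this type for $A_j$ in the construction of $\mathcal T$.

*Case 2: $r_0(G)<m(\sigma)$.* By (P4), $w(nG)<\sigma$ for some $n\ge1$. Since $nG$ is dense in the compact group $nK$, also $w(nK)<\sigma$. The weight of a compact abelian group is the size of its dual, so $w(K/nK)=\sigma$.

The image of $G$ in $K/nK$ is dense and pseudocompact, and it is a quotient of $G/nG$. Hence $|G/nG|\ge m(\sigma)$ by (P3). The group $G/nG$ has a finite series whose factors are quotients of groups $G/pG$ with $p\mid n$. So $|G/pG|\ge m(\sigma)$ for some prime $p$.

Take a $p$-basic subgroup of $G$ [10, §32]. This is a $p$-pure subgroup
$$B=\mathbb Z^{(\beta_0)}\oplus\bigoplus_{k\ge1}\mathbb Z(p^k)^{(\beta_k)}$$
with $G=B+pG$. Therefore $\sum_{k\ge0}\beta_k\ge m(\sigma)$. Since $\beta_0\le r_0(G)<m(\sigma)$ and $\operatorname{cf}m(\sigma)>\omega$, we have $\beta_k\ge m(\sigma)$ for some $k\ge1$.

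The subgroup $\mathbb Z(p^k)^{(\beta_k)}$ is a $p$-pure $p$-subgroup of $G$, hence pure. Being bounded, it is a direct summand [10, Theorem 27.5]. Consequently
$$G\cong G\oplus\mathbb Z(p^k)^{(m(\sigma))}.$$
Give the first summand the topology $\mathcal T$. The second summand is a block of type $(p^k,\sigma)$; topologize it by Lemma 4.1. The product is ssp and has weight $\sigma$.

**(2)** The non-trivial compact connected abelian group $K$ is divisible. So $nG$ is dense in $K$, and $w(nG)=\sigma$, for every $n\ge1$. By (P4), $G$ is not torsion and $r_0(G)\ge m(\sigma)$. Thus $G$ is a block of type $(0,\sigma)$, and Lemma 4.1 applies.

**(3)** Put $\rho=r_0(G)$. If $\rho=0$, then $G$ is trivial. Otherwise, as in the proof of Lemma 4.2, there is an infinite $\mu$ with $m(\mu)\le\rho\le2^\mu$. In particular $\rho\ge\mathfrak c$, so $|G|=\rho$ if $G$ is torsion-free.

We claim that $m(\rho)\le\rho$. If $\rho\le\mu^\omega$, then Lemma 2.1(b) gives
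$$m(\rho)\le m(\mu^\omega)=m(\mu)\le\rho.$$
If $\rho>\mu^\omega$, then (P2) gives $m(\rho)\le m(2^\mu)\le\mu^\omega<\rho$.

Since $|G|\le2^\rho$, the group $G$ is a block of type $(0,\rho)$. Apply Lemma 4.1. ∎

## 5. Topologies that are not selectively pseudocompact

**Proposition 5.1.** *A block $A$ of type $(q,\lambda)$ is isomorphic to an $\omega$-dense subgroup of $\mathbb T_q^I$, where $|I|=\lambda^\omega$, that has property $\sharp$ and is not selectively pseudocompact.*

*Proof.* By Lemma 2.1(b), $A$ is also a block of type $(q,\lambda^\omega)$. So we may assume that $\lambda^\omega=\lambda$. Put $\tau=m(\lambda)$ and $I=\omega_1\times\lambda$. Fix an $\mathcal A_q$-independent family $(e_{\zeta,\alpha})_{\zeta<\omega_1,\,\alpha<\tau}$ in $A$.

*Step 1: a filtration of $A$.* Let $R=\mathbb Q$ if $q=0$, and $R=\mathbb Z(q)$ otherwise. The direct sum $R^{(\omega_1\times\tau)}$ is injective in $\mathcal A_q$, by Baer's criterion. So there is a homomorphism $f:A\to R^{(\omega_1\times\tau)}$ sending each $e_{\zeta,\alpha}$ to the corresponding unit vector. For $\xi<\omega_1$, put
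$$A_\xi=f^{-1}\big(R^{(\xi\times\tau)}\big),\qquad E_\xi=\langle e_{\zeta,\alpha}:\zeta\ge\xi,\ \alpha<\tau\rangle.$$
Then $A_\xi\cap E_\xi=0$, and every countable subset of $A$ lies in some $A_\xi$.

*Step 2: the embedding.* The compact group $\operatorname{Hom}(A,\mathbb T)$ has weight $|A|\le2^\lambda$. Since $m(2^\lambda)\le\lambda^\omega=\lambda$, (P3) gives a $G_\delta$-dense family $\{\psi_\gamma:\gamma<\lambda\}$ in it. By Lemma 2.1(a), there is an $\omega$-dense family $\{d_\alpha:\alpha<\tau\}$ in $\mathbb T_q^I$.

For $i=(\xi,\gamma)\in I$, define a character $\chi_i$ on $A_\xi\oplus E_\xi$ by
$$\chi_i{\restriction}A_\xi=\psi_\gamma{\restriction}A_\xi,\qquad \chi_i(e_{\zeta,\alpha})=d_\alpha(i)\quad(\zeta\ge\xi,\ \alpha<\tau),$$
and extend it to $A$. Let $\chi=(\chi_i)_{i\in I}:A\to\mathbb T_q^I$.

Given a countable $J\subseteq I$, choose $\zeta<\omega_1$ with $J\subseteq\zeta\times\lambda$. Then $\chi(e_{\zeta,\alpha}){\restriction}J=d_\alpha{\restriction}J$ for every $\alpha$. Hence $\chi(A)$ is $\omega$-dense.

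Next, we claim that
$$\text{every character of a countable subgroup }N\le A\text{ is the restriction of some }\chi_i.\tag{$**$}$$
Indeed, its extensions to $A$ form a non-empty $G_\delta$-subset of $\operatorname{Hom}(A,\mathbb T)$, which contains some $\psi_\gamma$. Choose $\xi$ with $N\subseteq A_\xi$, and take $i=(\xi,\gamma)$.

Applying $(**)$ to cyclic subgroups shows that $\chi$ is injective. Give $A$ the topology induced by $\chi$. By $(**)$, it has property $\sharp$.

*Step 3: failure of selective pseudocompactness.* Let $\|z\|$ be the distance from $z\in\mathbb T$ to $0$. Choose distinct $i_0,i_1,\ldots\in I$, and write $\theta_k=\chi_{i_k}$. Put
$$U_n=\Big\{x\in A:\ \sum_{k<n}\|\theta_k(x)\|<2^{-n-4},\ \ \|\theta_n(x)\|>\tfrac14\Big\}.$$
These sets are open. They are non-empty because $\chi(A)$ is $\omega$-dense and $\mathbb T_q$ contains an element $z$ with $\|z\|\ge1/3$.

Suppose that $x_n\in U_n$ for all $n$ and that $x\in A$ is a cluster point of $(x_n)$. For each $k$ we have $\theta_k(x_n)\to0$ as $n\to\infty$, so $\theta_k(x)=0$.

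Fix $l<\omega$. Choose $\varepsilon_l,\varepsilon_{l-1},\dots,\varepsilon_0\in\{0,1\}$, in this order, so that
$$\Big\|\sum_{k=n}^l\varepsilon_k\theta_k(x_n)\Big\|\ge\frac18\qquad\text{for every }n\le l.$$
This is possible because, at stage $n$, the two candidate sums differ by $\theta_n(x_n)$, and $\|\theta_n(x_n)\|>1/4$. The character $\varphi_l=\sum_{k\le l}\varepsilon_k\theta_k$ then satisfies
$$\varphi_l(x)=0,\qquad\|\varphi_l(x_n)\|\ge\frac18-2^{-n-4}\ge\frac1{16}\quad(n\le l).$$

Let $\varphi$ be a cluster point of $(\varphi_l)$ in the compact group $\operatorname{Hom}(A,\mathbb T)$. Then $\varphi(x)=0$ and $\|\varphi(x_n)\|\ge1/16$ for all $n$. By $(**)$, some continuous character $\chi_i$ agrees with $\varphi$ on the countable subgroup generated by $x$ and the $x_n$. The neighbourhood $\{y:\|\chi_i(y)\|<1/16\}$ of $x$ therefore contains no $x_n$, a contradiction. ∎

**Proof of Theorem C.** Decompose the group $G$ by Lemma 4.2. Since $G$ is infinite, at least one block occurs. Topologize each block by Proposition 5.1, give the finite summand the discrete topology, and give $G$ the product topology.

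Then $G$ is $G_\delta$-dense in a compact group, so it is pseudocompact. It is not selectively pseudocompact, because it projects onto a block that is not.

Finally, let $\varphi$ be a character of a countable subgroup $N\le G$. Extend $\varphi$ algebraically to $G$. On each summand, choose a continuous character that agrees with this extension on the countable projection of $N$. The sum of these characters is continuous on $G$ and agrees with $\varphi$ on $N$. So $G$ has property $\sharp$. ∎

## 6. Varieties

**Proof of Theorem D.** The implication (1)⇒(2) is trivial.

(3)⇒(1). Let $G\in\mathcal V$ be pseudocompact. By (P1) and (P5), each two-generated subgroup of $G$ is residually finite. Its finite quotients belong to $\mathcal V$, so they are abelian. Hence $G$ is abelian, and Theorem A applies.

(2)⇒(3). Suppose that $\mathcal V$ contains a finite non-abelian group, and let $P$ be one of least order. We construct a counterexample to (2) of size $\mathfrak c$.

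All proper subgroups of $P$ are abelian, so $P$ is solvable by the theorem of Miller and Moreno [16]. Hence there is an epimorphism $\theta:P\to\mathbb T_p$ for some prime $p$. Its kernel $N$ is abelian. It is not central, since $P/N$ is cyclic and $P$ is not abelian. Choose a non-central element $b\in N$. Its centralizer is a proper subgroup containing $N$, and $N$ has prime index. Therefore
$$C_P(b)=N.$$

The group $\mathbb Z(p)^{(\mathfrak c)}$ is a block of type $(p,\mathfrak c)$. By Proposition 5.1, there is an $\omega$-dense subgroup $A\le\mathbb T_p^I$, with $|A|=|I|=\mathfrak c$, that is not selectively pseudocompact.

Let $\Theta:P^I\to\mathbb T_p^I$ apply $\theta$ in each coordinate. For each $a\in A$, choose $g_a\in P^I$ with $\Theta(g_a)=a$. Let $G\le P^I$ be generated by the elements $g_a$ and all elements of $N^I$ with countable support. Then
$$G\in\mathcal V,\qquad |G|=\mathfrak c,\qquad\Theta(G)=A.$$

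*The group $G$ has a pseudocompact group topology.* Let $J\subseteq I$ be countable, and let $u\in P^J$. Choose $a\in A$ with $a(i)=\theta(u(i))$ for all $i\in J$. Define $h(i)=u(i)g_a(i)^{-1}$ for $i\in J$, and $h(i)=e$ otherwise. Then $h\in N^I$ has countable support, so $hg_a\in G$, and $hg_a$ extends $u$. Thus $G$ is $\omega$-dense in $P^I$, and it is pseudocompact by (P1).

*No group topology on $G$ is selectively pseudocompact.* Let $\mathcal T$ be any Hausdorff group topology on $G$. For $i\in I$, let $b_i\in G$ have value $b$ at $i$ and $e$ elsewhere. Then
$$C_G(b_i)=\{g\in G:\theta(g(i))=0\}.$$
Centralizers are closed in every Hausdorff group topology. This one has finite index, so it is $\mathcal T$-open. Hence each homomorphism $g\mapsto\theta(g(i))$ is $\mathcal T$-continuous, and $\Theta:(G,\mathcal T)\to A$ is a continuous surjection. Since $A$ is not selectively pseudocompact, neither is $(G,\mathcal T)$. ∎

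Taking $\mathcal V$ to be the variety generated by the dihedral group of order 8 gives the example announced in the introduction: a pseudocompact nilpotent group of class 2, exponent 4 and size $\mathfrak c$ that admits no selectively pseudocompact group topology.
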